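\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mean}{\operatorname*{mean}}
\newcommand{\eps}{\epsilon}
\newcommand{\dinf}{\delta_\infty}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The Density Deficit of Large Balls in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horoballs can be packed in $\h^3$ with density $0.853\dots$, and no more. How much density is lost if they are replaced by balls of a large radius $r$? We show that the answer is $e^{-2r/3+O(\log r)}$. Our upper bound on the density holds in every Voronoi cell, and improves the bound of B\"or\"oczky and Florian, which detects a loss of only $O(re^{-2r})$. The matching packings are assembled from pieces of congruence covers of the tetrahedral orbifold. For the horoballs themselves, we prove that the optimal invariant packing is unique and periodic, which answers a question of Bowen, Michelen and Perkins.
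\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Since the work of B\"or\"oczky and Florian~\cite{BF}, extended to all dimensions by B\"or\"oczky~\cite{Bor}, the standard estimate for packings of $\h^3$ by congruent balls has been the simplicial bound. It increases with the radius to $0.853\dots$, a value attained by horoballs. The definition of density is delicate in hyperbolic space, and was settled by Bowen and Radin~\cite{BR} by means of isometry-invariant random packings. We refer to~\cite{CZ, GKLP} for bounds in high dimensions, and to Moln\'ar and Szirmai~\cite{MS} for periodic ball packings of $\h^3$, with densities up to $0.771\dots$

A large sphere is nearly a horosphere, but it is slightly curved, and so its neighbours cannot sit on it in a perfect triangular pattern. This leads to our question: \textit{how much density does this curvature cost?} The simplicial bound allows the loss at radius $r$ to be as small as $O(re^{-2r})$. We will see that the loss is much larger: up to powers of $r$ it is $e^{-2r/3}$. The exponent comes from a balance. A sphere of radius $r$ is intrinsically a round sphere of radius $\rho=\sinh r$. Flat grains of diameter $\ell$ laid on it lose a proportion $\ell^2/\rho^2$ to strain and $1/\ell$ to their boundaries, so the best choice is $\ell=\rho^{2/3}$. We have to show that no arrangement does better around even one ball, and that this can be achieved around all the balls of a packing at once.

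\subsection{Invariant Packings}
A \emph{packing} is a family of balls, or of horoballs, with disjoint interiors. An \emph{invariant packing} is a random packing whose law is invariant under $G=\operatorname{Isom}(\h^3)$. Its \emph{density} is the probability that it covers a given point. Following~\cite{BR}, let $D(r)$ be the supremum of the densities of invariant packings by balls of radius $r$.

Tile $\h^3$ by regular ideal tetrahedra, of volume $V_0=1.0149\dots$ The \emph{tetrahedral packing} $\T$ has a horoball at each vertex of the tiling, the four horoballs of each tetrahedron being mutually tangent. Its symmetry group is a lattice, so a Haar-random translate of $\T$ is an invariant packing. Its density is
\[
\dinf=\frac{\sqrt3}{2V_0}=0.85327\dots
\]

\subsection{Optimal Density for Ball Packings}
Our main result is:

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $r$,
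\[
r^{-C}e^{-2r/3}\le \dinf-D(r)\le r^{C}e^{-2r/3}.
\]
\end{Theorem}

The first inequality has a local form, which does not depend on a definition of density.

\begin{Theorem}\label{thm:cell}
There is an absolute constant $C$ such that, for all sufficiently large $r$, every Voronoi cell $\Pi$ of every packing of $\h^3$ by balls $B_r$ of radius $r$ satisfies
\[
\frac{\vol B_r}{\vol \Pi}\le \dinf-r^{-C}e^{-2r/3}.
\]
\end{Theorem}

We remark that grains of diameter $\rho^{2/3}$ go back to van der Waerden's packings of caps on a sphere~\cite{vdW}. We do not determine the correct power of $r$, and we do not claim that our packings are periodic. We construct them in \S\ref{sec:tet}, and prove Theorems~\ref{thm:main} and~\ref{thm:cell} in \S\ref{sec:gen}.

\subsection{Horoball Packings}
In their proof of a phase transition for large hard disks in $\h^2$, Bowen, Michelen and Perkins use the uniqueness of the optimal horoball packing of the plane. They ask whether all optimal horoball packings of $\h^3$ are periodic~\cite[\S8.1]{BMP}. We have:

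\begin{Theorem}\label{thm:horo}
An invariant horoball packing of $\h^3$ has density at most $\dinf$, with equality only for the Haar-random translate of $\T$.
\end{Theorem}

\begin{cor}\label{cor:limit}
As $r\to\infty$, optimal invariant packings by balls of radius $r$ converge in law to the Haar-random translate of $\T$.
\end{cor}

The inequality in Theorem~\ref{thm:horo} is that of B\"or\"oczky and Florian, and our contribution is the case of equality. Kozma and Szirmai~\cite{KS} found several periodic arrangements of density $\dinf$ attached to Coxeter tilings. The theorem shows that, as packings, they are all congruent. We prove Theorem~\ref{thm:horo} and Corollary~\ref{cor:limit} in \S\ref{sec:horo}.

Throughout, $r$ is large, $\rho=\sinh r$, and $S$ is the boundary of $B_r$ with its intrinsic metric. Thus $S$ has area $4\pi\rho^2$ and $\vol B_r=2\pi\rho^2+O(r)$. The letters $c,C$ denote positive absolute constants which may change from line to line, and the constants in $O(\cdot)$, $\ll$ and $\asymp$ are absolute. We write $N_C(X)$ for the $C$-neighbourhood of $X$, and $(x,t)\in\R^2\times\R_{>0}$ for upper half-space coordinates.

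\section{Ball Packings from the Tetrahedral Packing}\label{sec:tet}

In this section, we cut finite-volume quotients of $\T$ into convex pieces whose cusps have triangular cross-sections (\S\ref{sec:walls}). We nearly cover $S$ by triangles (\S\ref{sec:triangles}), attach the pieces to balls along these triangles (\S\ref{sec:assembly}), and fill out the rest of space by reflections (\S\ref{sec:reflect}).

\subsection{Congruence Walls}\label{sec:walls}
Let $\Gamma_0$ be the group generated by the reflections in the faces of one tetrahedron. Its mirrors are unions of faces of the tiling. Put a horoball of $\T$ at $\{t\ge1\}$. The horoballs tangent to it are then based at a triangular lattice of spacing $1$, and the mirrors which meet it are the vertical planes over the three families of lines of the triangular grid. Let $A_p=\sqrt3p^2/4$.

\begin{lemma}\label{lem:walls}
For each prime $p\ge5$ there are a torsion-free subgroup $\Gamma_p<\Gamma_0$ of finite index, a $\Gamma_p$-invariant set of mirrors, called \emph{walls}, and a nonempty $\Gamma_p$-invariant set of horoballs of $\T$, called \emph{regular}, with the following properties.
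\begin{enumerate}
\item[(a)] The walls cut each regular horosphere into equilateral triangles of side $p$. They cut any other horosphere into unit triangles, or into parallel strips, or not at all.
\item[(b)] Let $n_p$ be the number of $\Gamma_p$-orbits of the triangles of side $p$. Then the walls contain $O(n_pp)$ orbits of faces, and
\[
\vol(\Gamma_p\backslash\h^3)=n_p\Big(\frac{A_p}{2\dinf}+O(p)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the hyperboloid model, write a horoball as $\{X:-\langle X,v\rangle\le1\}$ with $v$ null. The horoballs of one tetrahedron have vectors $v_1,\dots,v_4$ with $\langle v_i,v_j\rangle=-2$ for $i\ne j$. The face opposite $v_j$ has normal $w_j=3v_j-\sum_iv_i$, and the reflection in it sends $v_j$ to $v_j-w_j$. So $\Gamma_0$ preserves $M=\bigoplus\Z v_i$, and all horoballs and mirrors are represented by primitive vectors $v$ and $\pm w$ of $M$. Let $\Gamma_p$ be the kernel of the action on $M/pM$. It is torsion-free by Minkowski's lemma.

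Given a homomorphism $\beta:M\to\Z/p$, call a mirror a wall if $\beta(w)=0$, and call a horoball regular if $\beta(v)\ne0$. It suffices to check (a) at $v_1$, for every $\beta$. A plane through $v_1$ parallel to $w_j^\perp$ has normal $w_j+3k_jv_1$, with $k_j$ proportional to its Euclidean displacement. Since $w_2+w_3+w_4=-3v_1$, three such planes share a line exactly when $k_2+k_3+k_4=1$. Moving one side of a unit triangle to the opposite vertex therefore changes $k_j$ by $1$, and so the mirrors through $v_1$ are given by $k_j\in\Z$.

If $\beta(v_1)\ne0$, the walls are given by one residue class of $k_j$ modulo $p$ for each $j$, and the three classes add up to $1$. This is a triangular grid of side $p$. If $\beta(v_1)=0$, each of the three families consists entirely of walls or contains none, and it cannot happen that exactly two consist of walls. This proves (a).

Suppose that $\Gamma_p\backslash\h^3$ has $n$ tetrahedra, hence $2n$ faces and $4n$ corners. For a uniformly random $\beta$, the expected number of faces in walls plus corners at non-regular horoballs is $6n/p$. Fix $\beta$ for which this number is at most $6n/p$. The number of regular corners is $n_pp^2$, so $4n-6n/p\le n_pp^2\le4n$. As the volume is $nV_0$, we obtain (b).
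\end{proof}

A \emph{cell} $Q$ is the closure of a component of the complement of the walls, and is convex. A \emph{port} of $Q$ is a triangle $T=Q\cap\partial H$ with $H$ regular. If $H=\{t\ge1\}$, then $Q$ lies in the vertical prism over $T$. Ports have trivial stabilizers in $\Gamma_p$. For $h\ge1$, let $Q(h)$ be $Q$ with the part above height $h$ removed from each horoball in which the cross-section of $Q$ is a triangle, of side $p$ or $1$.

\subsection{Triangles on a Sphere}\label{sec:triangles}

\begin{lemma}\label{lem:triangles}
Fix $L>0$. For large $\rho$ there are points $z_i\in S$ and equilateral triangles $T_i$ in the tangent planes at $z_i$, centred at the origin and of prime sides $5\le p_i\ll\rho^{2/3}$, such that the sets $\exp(T_i)\subset S$ are at mutual distance at least $L$, and
\[
\sum_ip_i+\Big|4\pi\rho^2-\sum_iA_{p_i}\Big|\le Z:=\rho^{4/3}(\log\rho)^{C}.
\]
\end{lemma}

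\begin{proof}
All parallelograms in this proof have angle $\pi/3$. Cut $S$ into $\lceil\rho^{1/3}\rceil$ equal lunes. In Fermi coordinates along one of its sides, a lune is a region $0\le x\le\pi\rho$, $0\le y\le f(x)$, with $f\ll\rho^{2/3}$, $|f'|\ll\rho^{-1/3}$, and metric $\cos^2(y/\rho)\,dx^2+dy^2$. For now, give it the flat metric.

Divide the base into intervals of length $\asymp\rho^{2/3}$, and stand on each the tallest parallelogram that fits. What remains has height $O(\rho^{1/3})$. Divide the top sides into intervals of length $\asymp\rho^{1/3}$ and do the same again. What remains now has height $O(1)$. Over all the lunes, the unused area and the total perimeter of the parallelograms are $O(\rho^{4/3})$.

The Euclidean algorithm tiles a parallelogram of sides $A,B$ by rhombi whose side lengths are at most $\min(A,B)$ and add up to at most $A+B$. Fix a large constant $L'$. By Hoheisel's theorem on primes in short intervals~\cite{Hoh}, there are $\vartheta<1$ and $s_0$ such that for each $s>s_0$ some prime $p\ge5$ satisfies $s-s^\vartheta\le p+L'\le s$. Discard each rhombus of side $s\le s_0$, at a cost of at most $s_0s$ in area. From a corner of each other rhombus set aside a rhombus of side $p+L'$, and repeat the procedure on the two parallelograms that remain. Each round multiplies the sum of the side lengths by at most $3$, and replaces the largest side $s$ by at most $s^\vartheta$. The procedure therefore stops after $O(\log\log\rho)$ rounds. The discarded area and the perimeters set aside total at most $\rho^{4/3}(\log\rho)^C$.

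Split each rhombus that was set aside into two equilateral triangles, and shrink these about their centres to side $p$. They are then at mutual distance at least $L'/2$, and at distance at least $L'/4$ from the sides of the lunes. On a lune the true metric differs from the flat one by $O(\rho^{-2/3})$, and its Christoffel symbols are $O(\rho^{-4/3})$. So the total area changes by $O(\rho^{4/3})$, and each triangle differs by $O(1)$ from the exponential image of a congruent triangle in the tangent plane at its centre. Take $L'$ large in terms of $L$.
\end{proof}

Since $\exp$ distorts the area of $T_i$ by a factor $1+O(\rho^{-2/3})$, the sets $\exp(T_i)$ leave uncovered an area $O(Z)$ of $S$.

\subsection{Assembling the Pieces}\label{sec:assembly}
Mark the triangles $T_i$ on $B_r$. We \emph{attach} this ball along $T_i$ to a port $T\subset\partial H$ of the same size by placing it inside $H$, tangent to $\partial H$ at the centre of $T$, so that $T_i$ is identified with $T$. Take $H=\{t\ge1\}$ and $T$ centred at $(0,1)$. The ball has centre $(0,e^r)$ and reaches height $e^{2r}$. Over $T$, its lower boundary has height
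\begin{equation}\label{eq:sliver}
1+O(p_i^2/\rho^2)=1+O(\rho^{-2/3}).
\end{equation}
The ray from its centre to an ideal point $x$ makes the angle $2\arctan(e^{-r}|x|)$ with the downward vertical. For $|x|\ll\rho^{2/3}$ this is $(|x|+O(1))/\rho$. Hence, for such $x$ and $t\le1$,
\begin{equation}\label{eq:direction}
\text{the ray through $(x,t)$ meets $S$ within $O(1)$ of $\exp(x)$.}
\end{equation}

Let $k$ be divisible by all the $n_{p_i}$. Take $k$ marked balls. For each $p$, take copies of $\Gamma_p\backslash\h^3$, cut open along the walls, so that there are as many ports of side $p$ as marked triangles of side $p$. Match the ports with the marked triangles. This gives a finite graph of groups with trivial edge groups. Its vertex groups are trivial for the balls, and are the stabilizers of cells for the other pieces.

Consider a connected component which contains a ball, and let $\Gamma$ be its fundamental group. The vertices of its Bass--Serre tree are balls and cells, with one edge for each port. Place one of them in $\h^3$, and attach the others successively as above. This placement is equivariant for a homomorphism $\Gamma\to G$. Let $\B$ be the resulting family of balls, and let $K$ be its closed convex hull. The next lemma is a combination theorem of a familiar kind (compare~\cite{BC}), but we need constants independent of $r$.

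\begin{lemma}\label{lem:combination}
If $L$ is a large enough absolute constant, then balls at different vertices of the tree have disjoint interiors, and $K$ lies within distance $O(1)$ of the union of the balls and the truncated cells $Q(p)$.
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_n$ be the centres of the successive balls along a path in the tree. Consecutive balls lie in different horoballs of a copy of $\T$, so $d(c_i,c_{i+1})\ge2r$. In the coordinates of the port leading from $c_i$ towards $c_{i+1}$, the horoball containing $c_{i+1}$ has diameter at most $1$ and is based under that port. The same holds for $c_{i-1}$, with a different port. By \eqref{eq:direction}, the angle $\alpha$ of the path at $c_i$ is at least $(L-O(1))/\rho$.

Let $\tau$ be a hyperbolicity constant of $\h^3$, both for thin triangles and for the Gromov product $(\cdot|\cdot)$. By the law of cosines, for large $L$,
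\[
(c_{i-1}|c_{i+1})_{c_i}\le-\log\sin(\alpha/2)+O(1)\le r-10\tau .
\]
We claim that $(c_0|c_{i+1})_{c_i}\le r-9\tau$. Indeed, the claim for $i-1$ gives $(c_0|c_{i-1})_{c_i}\ge r+9\tau$, and the claim for $i$ then follows from
\[
(c_{i-1}|c_{i+1})_{c_i}\ge\min\{(c_0|c_{i-1})_{c_i},(c_0|c_{i+1})_{c_i}\}-\tau .
\]
Thus $d(c_0,c_i)$ increases with $i$, and $d(c_0,c_n)\ge2r$.

By the claim and its analogue for the reversed path, the midpoint $m_i$ of $[c_i,c_{i+1}]$ is at distance at least $9\tau$ from $[c_0,c_i]$ and from $[c_{i+1},c_n]$. It is therefore within $2\tau$ of $[c_0,c_n]$. By convexity, so is the whole polygonal path $c_0,m_0,\dots,m_{n-1},c_n$, and this path projects onto $[c_0,c_n]$. Hence $[c_0,c_n]$ lies within $3\tau$ of $\bigcup_i[c_i,c_{i+1}]$.

Let $Q$ be the cell between $c_i$ and $c_{i+1}$, and let $\gamma\subset Q$ be the common perpendicular of their two horoballs. In any third horoball where $Q$ has a triangular cross-section, the line containing $\gamma$ has both endpoints under that triangle, so its height is less than $p$. Thus $\gamma\subset Q(p)$. By \eqref{eq:sliver} and thinness of quadrilaterals, $[c_i,c_{i+1}]$ lies within $O(1)$ of the union of $\gamma$ and the two balls.

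Finally, a segment between points of two balls lies within $2\tau$ of the union of those balls and the segment between their centres. Every point of the convex hull lies in a tetrahedron with vertices in the balls, and so within $O(1)$ of such a segment.
\end{proof}

Fix such an $L$. Since $\Gamma$ permutes the balls freely, it acts faithfully and discretely on $\h^3$.

\begin{lemma}\label{lem:volume}
Fix an absolute constant $C_0$. For some component of the graph of groups,
\[
\frac{\vol(\Gamma\backslash\bigcup\B)}{\vol(\Gamma\backslash N_{C_0}(K))}\ge\dinf-O(Z\rho^{-2}\log\rho).
\]
\end{lemma}

\begin{proof}
We add up the volumes over all the components. The numerators add up to $k\vol B_r$. A point outside a ball and within $O(1)$ of it either lies over the uncovered part of its boundary, or is within $O(1)$ of a port. So, by Lemma~\ref{lem:combination}, $N_{C_0}(K)$ is covered by the following sets, for a suitable $C$.

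First come the balls, with shells of bounded thickness over the uncovered parts of their boundaries. These contribute $k(2\pi\rho^2+O(Z))$.

Next come the parts of the sets $Q(Cp)$ outside the attached balls. The prism above a port has volume $A_p/2$. By \eqref{eq:sliver}, its part below height $Cp$ and outside the ball has volume $O(A_p\rho^{-2/3})$. By Lemma~\ref{lem:walls}(b), these sets contribute at most
\[
k\sum_i\Big(\frac{A_{p_i}}{2\dinf}-\frac{A_{p_i}}2+O(p_i+A_{p_i}\rho^{-2/3})\Big)
=k\Big(\frac{2\pi\rho^2}{\dinf}-2\pi\rho^2+O(Z)\Big).
\]

Last come the sets $N_C(\partial Q\cap Q(Cp))$. Each face of the tiling in $\partial Q$ accounts for volume $O(\log p)$. Indeed, its part outside the horoballs is bounded, and a truncated corner has diameter $O(\log p)$. Where the cross-section is a strip, the corners make up vertical half-planes, and the $C$-neighbourhood of such a half-plane has volume $O(\int_{e^{-C}}^\infty t^{-2}\,dt)=O(1)$ per unit of horizontal length. By Lemma~\ref{lem:walls}(b), these sets contribute $O(kZ\log\rho)$.

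So the denominators add up to at most $k(2\pi\rho^2/\dinf+O(Z\log\rho))$, and the lemma follows.
\end{proof}

\subsection{Right-Angled Reflections}\label{sec:reflect}
To obtain an invariant packing, we use a randomized form of the reflection argument of Scott~\cite{Scott} and Agol, Long and Reid~\cite{ALR}.

\begin{lemma}\label{lem:reflect}
There is an absolute constant $C_0$ with the following property. Let a discrete group $\Gamma<G$ preserve a nonempty packing $\B$ by balls of radius $r$, with closed convex hull $K$. If $\Gamma\backslash N_{C_0}(K)$ has finite volume, then
\[
D(r)\ge\frac{\vol(\Gamma\backslash\bigcup\B)}{\vol(\Gamma\backslash N_{C_0}(K))}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the reflection group of a compact right-angled dodecahedron $P$. Every ray crosses mirrors of $W$ which are arbitrarily far from its starting point. By compactness there is $C_0$ such that every ray crosses, before time $C_0-1$, a mirror at distance more than $10$ from its starting point.

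For $g\in G$, let $P_g$ be the intersection of all half-spaces that contain $gK$ and are bounded by mirrors of $W$. We claim that $P_g\subset N_{C_0}(gK)$. Suppose that $d(z,gK)>C_0$, and let $x$ be the point at distance $1$ from $gK$ on the shortest segment from $gK$ to $z$. The segment $[x,z]$ crosses a mirror at distance more than $10$ from $x$. Seen from $x$, the half-space beyond this mirror lies within angle $\pi/2$ of $z$, while $gK$ lies within angle $\pi/2$ of the opposite direction. So $z\notin P_g$.

The polyhedron $P_g$ is right-angled and is a union of dodecahedra. It is a fundamental domain for the group $W_g<W$ generated by the reflections in its faces. Hence $\omega_g=W_g\,g\B$ is a packing. We have $\omega_{wg}=w\omega_g$ for $w\in W$, and $\omega_{wg}=\omega_g$ for $w\in W_g$.

Normalize the invariant measure on $G/\Gamma$ so that $\{g\Gamma:x\in gX\}$ has measure $\vol(\Gamma\backslash X)$ for each point $x$ and each $\Gamma$-invariant set $X$. The set $\Omega=\{g\Gamma:P\subset P_g\}$ has positive measure $|\Omega|\le\vol(\Gamma\backslash N_{C_0}(K))$. The sets $W_g\,g\Gamma$ partition $G/\Gamma$, are permuted by $W$, and meet $\Omega$ once each. So $W$ acts on $\Omega$ by bijections which are piecewise left translations, and which therefore preserve measure. It follows that, for $g\Gamma$ uniform in $\Omega$, the law of $\omega_g$ is $W$-invariant.

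A ball of $g\B$ can meet the interior of $P$ only if $g\Gamma\in\Omega$. By Fubini's theorem, $\omega_g$ covers on average a proportion $\vol(\Gamma\backslash\bigcup\B)/|\Omega|$ of $P$. Translating it by an independent Haar-random element of $G/W$ gives an invariant packing of this density.
\end{proof}

Lemmas~\ref{lem:volume} and~\ref{lem:reflect} give
\begin{equation}\label{eq:lower}
D(r)\ge\dinf-r^Ce^{-2r/3}.
\end{equation}

\section{General Packings}\label{sec:gen}

In this section, we prove Theorem~\ref{thm:cell}. We need two preliminary results: a form of the simplicial bound with a remainder (\S\ref{sec:rogers}), and a rigidity estimate for the triangular lattice (\S\ref{sec:rigid}).

\subsection{The Rogers--B\"or\"oczky Dissection}\label{sec:rogers}
We use the dissection of~\cite{Rog, Bor}. Adding balls only shrinks a Voronoi cell, so we may assume that the packing is maximal. The cell $\Pi$ of a centre $o$ is then a compact polyhedron.

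Suppose that centres $q_0,\dots,q_i$ lie within distance $R$ of a point $X$. In the hyperboloid model, the reverse Cauchy--Schwarz inequality for $X$ and $\sum q_j$ gives the Blichfeldt-type bound
\begin{equation}\label{eq:blich}
(i+1)^2\cosh^2R\ge\sum_{j,l}\cosh d(q_j,q_l).
\end{equation}
In particular $R\ge R_i$, where $\sinh^2R_i=\frac{2i}{i+1}\rho^2$. So the faces, edges and vertices of $\Pi$ are at distance at least $R_1$, $R_2$ and $R_3$ from $o$, respectively. Define the \emph{defect} of a vertex $v$ by
\[
s(v)=1-\frac{\cosh^2R_3}{\cosh^2d(o,v)}\in[0,1).
\]

For each flag $F\supset E\ni v$ of $\Pi$, let $a_1$, $a_2$ and $a_3=v$ be the points of $F$, $E$ and $v$ nearest to $o$. The simplices $oa_1a_2a_3$, some of which may be degenerate, tile $\Pi$. Their radial projections tile the sphere $S$ about $o$. We regard $s$ as a function on $S$, equal to $s(v)$ on the projection of each flag at $v$, and write $\bar s$ for its mean.

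Let $\sigma(r)$ be the simplicial bound: the proportion of a regular tetrahedron of edge $2r$ covered by the balls at its vertices. By~\cite{BF}, $\sigma(r)\le\dinf$.

\begin{lemma}\label{lem:remainder}
We have $\vol\Pi\ge(1+c\bar s)\vol B_r/\sigma(r)$.
\end{lemma}

\begin{proof}
Use the Klein model centred at $o$, in which $1-|x|^2=\cosh^{-2}d(o,x)$. Since $a_i$ is the nearest point of a convex set containing $a_j$ for $j\ge i$, we have $a_i\cdot a_j\ge|a_i|^2$. Let $\lambda$ be barycentric coordinates and $x=\sum\lambda_ia_i$. Then
\[
1-|x|^2\le U(\lambda)-\frac{\lambda_3^2s(v)}{\cosh^2R_3}\le U(\lambda)\Big(1-\frac23\lambda_3^2s(v)\Big),
\quad
U(\lambda)=\sum_{i,j}\frac{\lambda_i\lambda_j}{\cosh^2R_{\min(i,j)}} .
\]
For a simplex of the barycentric subdivision of the regular tetrahedron, $1-|x|^2=U(\lambda)$. Up to the common factor $|\det(a_1,a_2,a_3)|$, the solid angle at $o$ and the volume of $oa_1a_2a_3$ are
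\[
\int|x|^{-3}\,d\lambda\quad\text{and}\quad\int\Psi(1-|x|^2)\,d\lambda,
\qquad\Psi(U)=\int_0^1\frac{t^2\,dt}{(1-t^2+t^2U)^2}.
\]
Now $\Psi(U)\asymp U^{-1}$ and $-\Psi'(U)\asymp U^{-2}$ on $(0,1]$, and $U(\lambda)\asymp\rho^{-2}$. So the ratio of volume to solid angle is at least $1+cs(v)$ times its value in the regular case, which is $\vol B_r/(4\pi\sigma(r))$. Sum over the flags.
\end{proof}

\begin{lemma}\label{lem:local}
Let $z\in S$ and $\mu=\int_{B(z,C)}s$. If $\mu\le c$, then $B(z,10)$ is covered by an edge-to-edge family of spherical triangles with sides $1+O(\mu+\rho^{-2})$. These triangles belong to one family, independent of $z$, with disjoint interiors.
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{good} if $s(v)$ is less than a small absolute constant. Then $d(o,v)<R_4$, so exactly four centres $o,q_1,q_2,q_3$ are nearest to $v$. By \eqref{eq:blich} their mutual distances are $2r+O(s(v))$, and their directions from $v$ are within $O(s(v))$ of those of a regular tetrahedron.

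The midpoint of $oq_j$ is at distance $R_1+O(s(v))$ from $o$, and the circumcentre of $oq_jq_l$ is at distance $R_2+O(s(v))$. Since $R_{i+1}-R_i\gg1$, no further centre is as close to these points. So they lie in the relative interiors of the corresponding faces and edges of $\Pi$, and they are the points $a_1,a_2$ of the six flags at $v$. These six flags therefore project exactly onto the triangle $\Delta(v)\subset S$ spanned by the directions of $q_1,q_2,q_3$. By the law of cosines its sides are $1+O(s(v)+\rho^{-2})$. These triangles, for $v$ good, form our family.

Let $F\supset E\ni v$ be one of the six flags, and let $v'$ be the other end of $E$. Since $d(o,v')\ge R_3$, we have $d(a_2,v')\gg1$. Also $d(a_1,a_2)\gg1$. So the right triangle $a_1a_2v'$ projects onto a set which has area $\gg1$ within distance $O(1)$ of $\Delta(v)$. Thus, if $\Delta(v)$ meets $B(z,10)$, both $s(v)$ and $s(v')$ are $O(\mu)$. For small $\mu$ the vertex $v'$ is then good, and $\Delta(v')$ shares with $\Delta(v)$ the side corresponding to $E$. For small $\mu$ some point of $B(z,1)$ lies in the triangle of a good vertex. Start there, and cross one side at a time.
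\end{proof}

\subsection{Rigidity of the Triangular Lattice}\label{sec:rigid}
We next show that a pattern which is locally close to a triangular lattice is close to a single lattice on a large disk. This is in the spirit of the rigidity theorem of Friesecke, James and M\"uller~\cite{FJM}, but the errors are measured in $L^1$, and arbitrary defects are allowed. The proof uses the linearity test of Blum, Luby and Rubinfeld~\cite{BLR} and a doubling argument going back to Hyers~\cite{Hy}.

Let $\Lambda_0\subset\R^2$ be the triangular lattice of spacing $1$. By a \emph{lattice} we now mean an image of $\Lambda_0$ under a rigid motion. For $x\in\R^2$ and $a\ge1$ put
\[
d_{x,a}(\Lambda,\Lambda')=\min\Big\{1,\ \inf_g\big(|gx-x|+a\,|\mathrm{angle}(g)|\big)\Big\},
\]
where $g$ runs over the orientation-preserving rigid motions with $g\Lambda=\Lambda'$. This is a metric. It increases with $a$, and $d_{y,a}\ll d_{x,a}$ when $|x-y|\ll a$.

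Let $O_\theta$ be rotation by $\theta$. We say that $\Lambda$ has \emph{angle} $\theta\in(-\pi/6,\pi/6]$ and \emph{phase} $u\in\R^2/\Lambda_0$ at $x$ if $\Lambda=x+O_\theta(\Lambda_0+u-x)$. Its phase at another point $y$ is then
\begin{equation}\label{eq:phase}
u+(I-O_{-\theta})(y-x).
\end{equation}
Write $\|\cdot\|$ for the distance to $0$ in a torus. If $|\theta|,|\theta'|\le\pi/12$, then $d_{x,a}(\Lambda,\Lambda')\asymp\min\{1,a|\theta-\theta'|+\|u-u'\|\}$. For any two lattices,
\begin{equation}\label{eq:compare}
d_{x,a}(\Lambda,\Lambda')\ll\mean_{y\in B(x,a/2)}d_{y,1}(\Lambda,\Lambda').
\end{equation}
To see this, take $\Lambda'=\Lambda_0$. We may assume $|\theta|\le\pi/12$, since otherwise the right side is $\gg1$. The phase \eqref{eq:phase} is then uniformly distributed on a disk of radius $\asymp a|\theta|$ about $u$, so its mean norm is $\gg\min\{1,a|\theta|+\|u\|\}$.

\begin{prop}\label{prop:rigid}
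Let $x\mapsto\Lambda(x)$ be a measurable field of lattices, and let $m\ge0$ be a locally integrable function such that
\[
d_{z,1}(\Lambda(x),\Lambda(y))\le m(z)\qquad\text{whenever }x,y\in B(z,1).
\]
Then for each $a\ge2$ and each $x_0$ there is a lattice $\Lambda$ with
\[
\mean_{x\in B(x_0,a)}d_{x,1}(\Lambda(x),\Lambda)\le\frac{A(a)}a\int_{B(x_0,20a)}m,
\qquad A(a)\le C(\log2a)^C.
\]
\end{prop}

\begin{proof}
For bounded $a$, take $\Lambda=\Lambda(x_0)$ and use the triangle inequality along steps of length at most $1$. It then suffices to show that, for $a\ge21$, the statement at scale $a$ implies the statement at scale $b=a^2$ with $A(b)=CA(a)$. Take $x_0=0$ and put
\[
\eps=\frac{A(a)}b\int_{B(0,20b)}m,\qquad e(x)=\frac{A(a)}a\int_{B(x,21a)}m .
\]
We need a lattice with mean error $O(\eps)$, so we may assume that $\eps$ is small. The mean of $e$ on $B(0,10b)$ is $O(\eps/a)$.

Choose measurably a lattice $\Lambda_a(x)$ for each disk $B(x,a)$, and let $\theta(x)$ and $u(x)$ be its angle and its phase at $x$. By \eqref{eq:compare},
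\begin{equation}\label{eq:step}
d_{x,a}(\Lambda_a(x),\Lambda_a(y))\ll e(x)\qquad(|x-y|\le a).
\end{equation}
Compare both $\Lambda(y)$ and $\Lambda_a(y)$ with $\Lambda_a(x)$, and average over $x\in B(y,a)$. This shows that $d_{y,1}(\Lambda(y),\Lambda_a(y))$ has mean $O(\eps/a)$ on $B(0,b)$. So it is enough to approximate the field $\Lambda_a$.

\smallskip\noindent\emph{Angles.}
For $x,y\in B(0,10b)$, divide $[x,y]$ into $\lceil20a\rceil$ equal steps by points $x_i$, and let $E(x,y)=\sum e(x_i)$. By \eqref{eq:step}, the difference $\theta(x)-\theta(y)$, taken modulo $\pi/3$, satisfies $\min\{1,a|\theta(x)-\theta(y)|\}\ll E(x,y)$. For independent uniform $x,y$, each $x_i$ has density $O(b^{-2})$, so $E$ has mean $O(\eps)$. Fix a suitable $y$ and rotate the plane so that $\theta(y)=0$. Then $\Theta(x)=\min\{1,a|\theta(x)|\}$ has mean $O(\eps)$ on $B(0,10b)$.

\smallskip\noindent\emph{Phases.}
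Let $k_1,k_2,k_3$ be shortest vectors of the dual of $\Lambda_0$ with sum zero, and put $w_j=k_j\cdot u\in\R/\Z$. Then $w_1+w_2+w_3=0$, and $(w_1,w_2)$ determines $u$. Suppose that $y-x$ is parallel to $k_j$ and that $\Theta(x)+E(x,y)$ is small. Then $a|\theta(x_i)|\ll\Theta(x)+E(x,y)$ for all $i$. Since $k_j\cdot(I-O_{-\theta})k_j=O(\theta^2)$, formulas \eqref{eq:phase} and \eqref{eq:step} give
\[
\|w_j(y)-w_j(x)\|\ll b\max_i\theta(x_i)^2+E(x,y)\ll\Theta(x)+E(x,y).
\]
Here we used $b=a^2$. If $\Theta(x)+E(x,y)$ is not small, the final bound is trivial. So for every $\lambda\in\R$,
\begin{equation}\label{eq:lines}
\int\|w_j(x+\lambda k_j)-w_j(x)\|\,dx\ll\eps b^2,
\end{equation}
where we integrate over those $x$ for which both points are in $B(0,10b)$.

\smallskip\noindent\emph{Linearity.}
Write $x=\xi k_1+\eta k_2$. The region $|\xi|,|\eta|\le4b$ lies in $B(0,10b)$, and the region $|\xi|,|\eta|\le b$ contains $B(0,b)$. Write $\approx$ for equality up to a mean error $O(\eps)$. By \eqref{eq:lines} for $j=1,2$, there are functions $f_1,f_2$ with $w_1\approx f_1(\eta)$ and $w_2\approx f_2(\xi)$ on the larger region. By \eqref{eq:lines} for $j=3$, for each $\lambda\in[0,2b]$ we have
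\[
f_1(\eta+\lambda)-f_1(\eta)\approx f_2(\xi)-f_2(\xi+\lambda)\qquad\text{on }[-4b,2b]^2 .
\]
The two sides depend on different variables, so both are $\approx\phi(\lambda)$ for some $\phi(\lambda)\in\R/\Z$. It follows that, whenever $\lambda+\lambda'\le2b$,
\begin{equation}\label{eq:additive}
\phi(\lambda+\lambda')=\phi(\lambda)+\phi(\lambda')+O(\eps).
\end{equation}
Also $\|\phi(\lambda)\|\ll\eps$ for $\lambda\le a/2$, because $\|u(y)-u(x)\|\ll\Theta(x)+e(x)$ for $|x-y|\le a$. Hence $\phi$ has a real lift, again called $\phi$, which is $O(\eps)$ at $0$ and changes by $O(\eps)$ over steps of length at most $a/2$. The integer by which \eqref{eq:additive} could fail for this lift is locally constant, and so is zero.

Put $\kappa=\phi(2b)/2b=O(\eps/a)$ and $\psi(\lambda)=\phi(\lambda)-\kappa\lambda$. Then $\psi(\lambda)=\frac12\psi(2\lambda)+O(\eps)$ for $\lambda\le b$, and $\psi(\lambda)=-\psi(2b-\lambda)+O(\eps)$ for $\lambda\ge b$. So $\sup|\psi|\le\frac12\sup|\psi|+O(\eps)$, and $\psi=O(\eps)$. Therefore, on the smaller region,
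\[
w_1\approx\kappa\eta+\text{const},\qquad w_2\approx-\kappa\xi+\text{const}.
\]
This says that $u(x)\approx u_0+Jx$, where $J$ is linear and $x\cdot Jx=0$. Hence $J=I-O_{-\alpha}+O(\alpha^2)$ for some $\alpha=O(\eps/a)$, and $\alpha^2b=O(\eps^2)$. By \eqref{eq:phase} and the bound on $\Theta$, the lattice with angle $\alpha$ and phase $u_0$ at $0$ approximates $\Lambda_a$ on $B(0,b)$ with mean error $O(\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cell}}
By Lemma~\ref{lem:remainder}, it suffices to show that $\bar s\ge\rho^{-2/3}(\log\rho)^{-C}$. Let $a\le\rho^{2/3}$ be large, and let $A=(\log\rho)^C$ be an upper bound for $A(a)$.

To each $x\in S$ assign, measurably, two vertices of the triangle $\Delta(v)$ containing $x$. If there is no such triangle, assign to it $x$ and a point at distance $1$ from $x$. In normal coordinates about a point $z\in S$, let $\Lambda(x)$ be the lattice which contains the first assigned point and has an axis through the second. On $B(z,30a)$ these coordinates distort lengths by a factor $1+O(a^2/\rho^2)$. Nearly equilateral triangles meet six at a vertex. So, by Lemma~\ref{lem:local}, the hypothesis of Proposition~\ref{prop:rigid} holds with
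\[
m(y)=C\int_{B(y,C)}s+Ca^2/\rho^2
\]
on $B(z,20a)$, and with $m=1$ elsewhere. We obtain a lattice $\Lambda_z$ in the tangent plane at $z$, whose mean error on $B(z,a)$ is $O(e(z))$, where now
\[
e(z)=A\Big(\frac1a\int_{B(z,30a)}s+\frac{a^3}{\rho^2}\Big).
\]

Let $d(z,z')\le a/2$. The mean error of $\Lambda_{z'}$ is also $O(e(z))$. On $B(z,2a)$, the change between the two coordinate systems differs by $O(a^3/\rho^2)$ from a rigid motion whose linear part is parallel transport. By \eqref{eq:compare}, the axes of $\Lambda_{z'}$ differ from the transported axes of $\Lambda_z$ by an angle $\alpha$, modulo $\pi/3$, with
\[
\min\{1,a|\alpha|\}\ll e(z).
\]

Let $n=\lceil C_1A\rceil$, where $C_1$ is a large constant, and take $a=(\rho/n)^{2/3}$. The holonomy around an equilateral triangle of side $na$ in $S$ is a rotation by an angle $\asymp n^2a^2/\rho^2=1/a$. Divide its boundary into $6n$ equal steps by points $z_i$. Modulo $\pi/3$, the angles $\alpha$ of these steps add up to the holonomy, up to sign. So $\sum e(z_i)\gg1$. Averaging over all rotations of $S$, we find
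\[
1\ll nA\,(a\bar s+n^{-2}).
\]
For large $C_1$ the term $A/n$ can be absorbed on the left. Hence $\bar s\gg(nAa)^{-1}\gg A^{-2}\rho^{-2/3}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By mass transport, the density of an invariant packing is at most the supremum of $\vol B_r/\vol\Pi$ over its Voronoi cells~\cite[Proposition 3]{BR}. So the first inequality follows from Theorem~\ref{thm:cell}. The second is \eqref{eq:lower}. \qed

\section{Horoball Packings}\label{sec:horo}

For Theorem~\ref{thm:horo} we use the same dissection on a horosphere. There is no curvature now, and an optimal packing has no defect at all.

\subsection{The Cell of a Horoball}
Consider a packing which contains $H_\infty=\{t\ge1\}$. Let the other horoballs have base points $c_j$ and Euclidean diameters $D_j\le1$. The Voronoi cell of $H_\infty$ is $\{t^2\ge\varphi(x)\}$, where
\[
\varphi=\sup_jf_j,\qquad f_j(x)=D_j-|x-c_j|^2 .
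\]
Put $\Phi=1/\max(\varphi,1/10)$. Over any planar region, the volume of the cell is at least $\frac12\int\Phi$, while that of $H_\infty$ is half the area.

The function $\Phi$ is unchanged if we delete the horoballs of diameter less than $1/10$, and then add horoballs of diameter $1/10$ until no more fit. After this, the regions on which a given $f_j$ is largest form a locally finite tiling by convex polygons of bounded diameter.

The null vectors of two horoballs at distance $d$ have inner product $-2e^d$. Suppose that $i$ of the functions $f_j$ are at least $y>0$ at a point $x$. The proof of \eqref{eq:blich}, applied to the point $(x,\sqrt y)$ and to these $i$ horoballs together with $H_\infty$, gives
\begin{equation}\label{eq:blichhoro}
(i+1)^2/y\ge\sum_{j\ne l}2e^{d(H_j,H_l)}\ge2i(i+1).
\end{equation}
So $\varphi$ is at most $y_1=1$, $y_2=3/4$ and $y_3=2/3$ on the polygons, edges and vertices, respectively. For a vertex $v$ put $s(v)=\min\{1,2/3-\varphi(v)\}$.

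For a flag in the polygon of $f_j$, let $a_1$, $a_2$ and $a_3=v$ be the points of its members nearest to $c_j$. The triangles $a_1a_2a_3$ tile the plane, and we regard $s$ as a function on the plane accordingly. As in Lemma~\ref{lem:remainder},
\[
\varphi\Big(\sum\lambda_ia_i\Big)\le\sum_{i,l}\lambda_i\lambda_l\,y_{\min(i,l)}-\lambda_3^2s(v).
\]
For $\T$ we have equality with $s=0$, and the mean of $\Phi$ on each triangle is $1/\dinf$. Hence, for any packing and any square $\Sigma$ of side $\ell$,
\begin{equation}\label{eq:square}
\mean_\Sigma\Phi\ge\frac1{\dinf}+c\mean_\Sigma s-O(1/\ell).
\end{equation}

If $s(v)$ is small, then exactly three functions $f_j$ are largest at $v$, and their horoballs belong to the original packing. By \eqref{eq:blichhoro}, their diameters and the distances between their base points are $1+O(s(v))$. As in Lemma~\ref{lem:local}, the points $a_1$ of the flags at $v$ are these base points, and the points $a_2$ lie on the segments between them. So the flags at $v$ tile the triangle spanned by the three base points.

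\subsection{Proof of Theorem~\ref{thm:horo}}
Let $\omega$ be an invariant packing of density $\delta>0$. Consider the pairs $(g,\omega)$ with $gH_\infty\in\omega$. Measure them by the law of $\omega$ together with Haar measure on each coset of the stabilizer of $H_\infty$. This measure is $G$-invariant, so in the coordinates $(g,g^{-1}\omega)$ it is the product of a Haar measure on $G$ and a probability measure $\mathbf Q$ on packings which contain $H_\infty$, the Palm measure. Since $G$ and the stabilizer are unimodular, $\mathbf Q$ is invariant under horizontal translations. A given point lies in a horoball with probability $\delta$, and in a Voronoi cell with probability at most $1$. Computing both probabilities with $\mathbf Q$ gives
\[
\mathbf E_{\mathbf Q}\,\Phi(0)\le1/\delta .
\]
Take expectations in \eqref{eq:square} and let $\ell\to\infty$. We find that $\delta\le\dinf$.

Suppose that $\delta=\dinf$. For $\eta>0$, let $Y_\eta\subset\R^2$ be the union of the triangles whose sides are within $\eta$ of $1$ and whose vertices are base points of horoballs of diameter at least $1-\eta$. This is a stationary random set, and $s\gg\eta$ outside it when $\eta$ is small. So \eqref{eq:square} gives $\mathbf Q(0\notin Y_\eta)=0$. Let $\eta\to0$ and use local finiteness. Almost surely, the plane is covered by unit equilateral triangles whose vertices are base points of horoballs tangent to $H_\infty$. These base points are $1$-separated, so the triangles are cells of their Delaunay tiling and meet edge to edge. The base points therefore form a triangular lattice.

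Thus, almost surely, every horoball of $\omega$ is touched by a full triangular lattice of others. One horoball and its neighbours belong to a copy $\T'$ of $\T$. A triangular lattice is determined by any one of its triangles, so the neighbours of each neighbour also agree with those in $\T'$. By induction, $\omega\supset\T'$. There is no room for another horoball, so $\omega=\T'$. The law of $\omega$ is then an invariant probability measure on the homogeneous space $G\T$, and there is only one. \qed

\subsection{Proof of Corollary~\ref{cor:limit}}
We use local Hausdorff convergence of the members of the packings. Only boundedly many balls meet a given compact set, so every sequence of laws with $r\to\infty$ has a convergent subsequence. A ball whose radius tends to infinity can converge only to a horoball, to all of $\h^3$, or to the empty set. A given point lies at depth more than $h$ in a ball with probability at most $\vol B_{r-h}/\vol B_r\le e^{-2h}$, so $\h^3$ almost surely does not occur. Every limit is therefore an invariant horoball packing. Covering a given point is a closed condition, so by \eqref{eq:lower} its density is at least $\dinf$. Now apply Theorem~\ref{thm:horo}. \qed

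\end{document}
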